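# Worst-Case Graph Partitioning with Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every vertex of a graph reports its side of a hidden target cut, and that each report is correct, independently, with probability at least $(1+\beta)/2$. Fichtenberger et al. showed how to exploit such labels when the clusters induce expanders. We determine what the labels are worth when nothing is assumed about the graph.

We give polynomial-time algorithms for Sparsest Cut with general demands, Balanced Cut and Min-UnCut whose output costs $O(1/\sqrt\beta)$ times as much as the target. The ratio does not depend on the number of vertices, the degrees or the weights. Without labels, the best known ratio is $O(\sqrt{\log n})$. For Sparsest Cut and Min-UnCut we prove a matching $\Omega(1/\sqrt\beta)$ lower bound under the Unique Games Conjecture.

If all labels are correct with the same probability, our ratio drops to $O(\sqrt{\log(2/\beta)})$. An adversary who may make some labels *more* accurate therefore makes the problem exponentially harder to approximate.

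## 1 Introduction

Graphs that arise in data analysis usually come with vertex features, from which one can make a noisy guess of the cluster of each vertex. Fichtenberger, Kapralov, Kochetkova, Lattanzi, Mazzali and Wrzos-Kaminska [FKK+25] asked how best to combine such guesses with the graph. They considered regular graphs whose clusters induce expanders and have outer conductance $\epsilon$. With labels that err with a small probability $\delta$, they recover all but an $\widetilde O(\epsilon\delta)$ fraction of the clustering.

On those inputs the graph alone already yields a good clustering in polynomial time, and the labels sharpen it. On general graphs, the obstacle is finding a good cut at all. This leads to our question.

> **How well can an arbitrary graph be partitioned in polynomial time, given labels that are only slightly better than random?**

We represent cuts by vectors in $\{\pm1\}^V$ and study two basic objectives.

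- In **Sparsest Cut** we are given capacities $w_{uv}\ge0$ and demands $D_{uv}\ge 0$. We minimize the sparsity $\Phi(z)=w(z)/D(z)$, where $w(z)$ and $D(z)$ are the total capacity and demand of the pairs that $z$ separates. Conductance and edge expansion are special cases, up to a factor of two.
- In **Min-UnCut** we are given weighted constraints $z_uz_v=s_{uv}$ with $s_{uv}\in\{\pm1\}$. We minimize the violated weight $\mathrm{viol}(z)$. When all signs are $-1$, this is the complement of Max-Cut.

**Input model (IM).** Let $0<\beta\le\gamma\le1$.

1. An adversary chooses an arbitrary instance and an arbitrary target $x\in\{\pm1\}^V$.
2. It chooses an *advantage* $\beta_v\in[\beta,\gamma]$ for each vertex.
3. Labels $\sigma_v\in\{\pm1\}$ are drawn independently, with $\Pr[\sigma_v=x_v]=(1+\beta_v)/2$.

The algorithm receives the instance, $\sigma$, $\beta$ and $\gamma$.

The case $\gamma=1$ is the noise model of [FKK+25], with $\beta=1-2\delta$. We call it *bounded noise*; in learning theory it is known as Massart noise. The case $\gamma=\beta$, which we call *uniform noise*, is the standard model of noisy predictions [CdG+24, GMM25].

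**Algorithmic goal (AG).** Without assumptions on the graph, the target cannot be identified. We therefore ask for a solution of comparable cost. An algorithm has *ratio* $A$ if, with probability at least $0.9$, its output costs at most $A$ times as much as $x$. For an optimal target, this is the usual approximation ratio.

### 1.1 Our results

Throughout, let
$$\alpha=\alpha(\beta,\gamma)=\min\left\{\frac1{\sqrt\beta},\ \ \frac\gamma\beta\sqrt{\log\frac2\beta}\right\}.$$
The exponents in our running times do not depend on $\beta$ or $\gamma$.

#### Constant-factor approximations on every graph

**Theorem 1.1 (Sparsest Cut).** In the model (IM), Sparsest Cut with general demands has a polynomial-time algorithm with ratio $O(\alpha)$.

**Theorem 1.2 (Min-UnCut).** In the model (IM), Min-UnCut has a polynomial-time algorithm with ratio $O(\alpha)$.

For example, suppose that the target cuts a $1-\epsilon$ fraction of the weight of a Max-Cut instance. Labels of any constant advantage then yield a cut of value $1-O(\epsilon)$, in place of the $1-O(\sqrt\epsilon)$ of Goemans and Williamson [GW95].

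The next theorem treats a constant number of clusters. It uses the labels of [FKK+25] and drops their expansion and regularity assumptions.

**Theorem 1.3 (Clustering).** Fix $k\ge2$ and $\xi\in(0,1)$. We are given a weighted graph, a probability measure $\mu$ on its vertices, and a number $s$. Let $C_1,\dots,C_k$ be a hidden partition with $\mu(C_i)\le s$ for all $i$ and with total crossing weight $W^*$. Each vertex has a label in $[k]$ that is independently correct with probability at least $1-\delta$, for a given $\delta<1/2$.

A polynomial-time algorithm finds, with probability at least $0.9$, a partition into parts of measure at most $s+\xi$ whose crossing weight is $O_{k,\xi}\big(W^*/\sqrt{1-2\delta}\big)$. For $k=2$ and labels from (IM), the bound is $O_\xi(\alpha W^*)$.

The output may have more than $k$ parts. If the target is a bisection and $\xi=1/6$, the parts can be merged into a $(1/3,2/3)$-balanced cut. This gives ratio $O(\alpha)$ for Balanced Cut in the usual bicriteria sense.

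#### Optimality

**Theorem 1.4 (Lower bound).** Assume the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. There is an absolute constant $c>0$ such that, for all fixed $0<\beta\le\gamma\le1$, neither Sparsest Cut nor Min-UnCut has a polynomial-time algorithm with ratio $c\sqrt{\gamma/\beta}$ in (IM).

Under these assumptions, **the optimal ratio for both problems under bounded noise is $\Theta(1/\sqrt\beta)$**. The lower bound uses the freedom, also present in [FKK+25], to choose a target that is good without being exactly optimal.

For uniform noise we do not prove a matching lower bound. However, at $\beta=n^{-1/2}$ our theorem recovers the best known label-free ratio $O(\sqrt{\log n})$ (Corollary 9.2). A better bound valid for all $\beta$ would improve that ratio.

### 1.2 Related work

Without labels, ratio $O(\sqrt{\log n})$ is known for uniform Sparsest Cut and Balanced Cut [ARV09], for Min-UnCut [ACMM05], and for general demands [CNR25]. The Unique Games Conjecture rules out constant ratios for Min-UnCut and general Sparsest Cut [KKMO07, KV15]. Recent preprints announce a proof of the conjecture, as well as NP-hardness of every constant ratio for uniform Sparsest Cut and Min-UnCut [Ope26]. Our proofs do not use these preprints.

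The closest work with labels concerns Max-Cut under uniform noise. Cohen-Addad, d'Orsi, Gupta, Lee and Panigrahi [CdG+24] improve the Goemans–Williamson ratio by $\widetilde\Omega(\beta^4)$. Ghoshal, Makarychev and Makarychev [GMM25] obtain ratio $1-O(1/(\beta\sqrt\Delta))$ on unweighted instances of average degree $\Delta$. These guarantees lose a fraction of the total weight, so they do not give a constant ratio for the minimization problem. The authors of [CdG+24] name Sparsest Cut as another problem for their model, and note that unequal advantages may require new ideas. To our knowledge, no constant ratio with noisy labels was known on general graphs for any of our three problems.

Our division into a case that uses labels and a case that ignores them resembles the division into wide and narrow graphs in [CdG+24]. It is also related to the local-global embeddings of [CMM10] and the exponential-time algorithms of [MT18]. We credit individual tools where we use them.

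## 2 Technical overview

### 2.1 First attempts and where they stop

**Denoising the labels.** One could smooth the labels by local voting and output the result. However, an error rate of $\eta$ can add an $\eta$ fraction of all edges to the cut, while the target may cut an arbitrarily smaller fraction.

**Orienting the demands.** A better use of the labels is to guess which endpoint of each demand pair lies on the positive side. The separated demand then becomes a linear function, and minimum cut computations optimize the resulting ratio exactly. Errors on pairs that the target does not separate cost nothing. With raw labels, this loses a factor $1/\beta$ (Section 5).

### 2.2 Our approach

To lose only a constant in the orientation step, we need a *decoder* that is right on most of the separated demand. We build decoders from a solution $d$ of the standard semidefinite relaxation, without reading the labels.

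If many points lie close to $u$ in the metric $d$, their majority is a candidate decoder for $u$. If only $m$ points lie close to $u$, the metric near $u$ can be rounded with loss $O(\sqrt{\log m})$. Taking $m\approx\beta^{-2}$ suggests the ratio for uniform noise.

The metric $d$ may be unrelated to the target. We handle this by bounding each decoder's error by a *linear* function of the target's cut metric. Whenever $d$ cannot be rounded, this function gives a cutting plane for the ellipsoid method. We end with either a sparse cut or a short list of decoders, one of which works for the target (Section 7).

Under bounded noise, a $\beta$ fraction of voters from the wrong side can cancel all the others. Voters must therefore come from balls of relative radius $\beta$, which suggests a loss of $1/\beta$. Two further ideas give $1/\sqrt\beta$ (Section 6.3).

1. We first move each point to a random nearby center and then apply a map that stretches a distance $r$ to $\sqrt r$. If balls of radius $r$ contain at most $m$ centers, the loss is $O(\log m/\sqrt r)$.
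2. We remove the logarithm by voting in stages. A constant number of votes raises the advantage by a constant factor, which permits a larger radius at the next stage. The losses of the stages form a convergent series.

Min-UnCut follows by repeatedly reducing the violated weight by a constant factor (Section 8). For the lower bound, we perturb an optimal solution so that its labels become exactly uniform (Section 9).

## 3 Preliminaries and notation

Let $n=|V|$. Logarithms are to base two, and $\gtrsim$ hides constant factors. We scale the input capacities, demands and constraint weights to be integers. For a function $d$ on unordered pairs, let $w(d)=\sum w_{uv}d(u,v)$. The *cut metric* of $z$ is $d_z(u,v)=\mathbf 1[z_u\ne z_v]$.

We repeatedly use the fact that $w(z)$ plus a linear function of $z$ can be minimized by one minimum $s$–$t$ cut computation.

### 3.1 Facts from metric geometry

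A metric $d$ has *negative type* if its values are squared Euclidean distances. Equivalently, $\sum_{u,v}c_uc_vd(u,v)\le0$ whenever $\sum_u c_u=0$. Cut metrics satisfy this condition. Apart from cut metrics, all our metrics are positive on distinct points.

Balls $B(u,r)$ are closed. For $2\le m\le n$, let $R_m(u)$ be the least $r$ with $|B(u,r)|\ge m$. The function $R_m$ is positive and $1$-Lipschitz. A *scale* is a number in $2^{\mathbb Z}$.

**Theorem 3.1 (Chang, Naor and Ren [CNR25, Theorem 1], for negative type and counting measure).** There are absolute constants $K\ge2$ and $c_0>0$ with the following property. For every finite metric of negative type and every $\tau>0$, there is a random nonempty set $Z$ such that, whenever $d(u,v)\ge\tau$,
$$\Pr\left[v\in Z\text{ and }d(u,Z)\ge \frac{c_0\tau}{\sqrt{G(u,\tau)}}\right]\ge c_0,\qquad\text{where } G(u,\tau)=1+\log\frac{|B(u,K\tau)|}{|B(u,\tau/K)|}.$$

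**Fact 3.2 (Rounding [LLR95]).** Let a metric $d$ and numbers $q(u,v)\ge0$ be given, with $\sum D_{uv}q(u,v)>0$. Suppose that some $f:V\to\ell_2$ satisfies $q(u,v)\le\|f(u)-f(v)\|\le A\,d(u,v)$ for all pairs. Then one can find in polynomial time a cut of sparsity $O(A)\,w(d)/\sum D_{uv}q(u,v)$.

The algorithm computes such a map by semidefinite programming, embeds it in $\ell_1$ with constant distortion, and takes the best threshold cut. In particular, we only need to prove that $f$ exists.

## 4 Model setting and basic concepts

For Min-UnCut we will split each label into several weaker ones, which are not quite independent. We therefore work with a slightly larger class of labels.

**Definition 4.1 (Admissible labels).** A random $\sigma\in\{\pm1\}^V$ is *$(\beta,\gamma)$-admissible* for $x$ if, for some fixed order of $V$ and every $v$,
$$\beta\le\mathbb E[x_v\sigma_v\mid \text{labels preceding }v]\le\gamma\qquad\text{almost surely.}$$

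Labels from (IM) are admissible. Admissibility is preserved by restriction to a subset of $V$.

Fix a constant $\eta\in(0,1)$. Hidden constants in Sections 6 and 7 may depend on $\eta$.

**Definition 4.2 (Decoders and error forms).** A *decoder* is a randomized polynomial-time procedure that maps $\sigma$ to a vector $y\in\{\pm1\}^V$. A *form* is a linear function of the pairwise distances with nonnegative coefficients. A form $\ell_u$ is an *error form* of the decoder at $u$ if, for every $x$ and all labels admissible for $x$,
$$\Pr[y_u\ne x_u]\le\eta+\ell_u(d_x).$$
We also allow the vacuous choice $\ell_u\equiv\infty$.

**Definition 4.3 (Loss).** The loss of $y$ with respect to $x$ is
$$\mathrm{loss}(y,x)=\sum_{\{u,v\}}D_{uv}\,d_x(u,v)\big(\mathbf 1[y_u\ne x_u]+\mathbf 1[y_v\ne x_v]\big).$$

## 5 Warm-up: flow-based algorithm with suboptimal ratio

The following lemma extends the cut improvement method of Andersen and Lang [AL08] to general demands.

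**Lemma 5.1 (Orienting the demands).** Given $y\in\{\pm1\}^V$, one can compute in polynomial time a cut $z$ such that
$$\Phi(z)\le\frac{w(x)}{D(x)-\mathrm{loss}(y,x)}$$
for every $x$ for which the denominator is positive.

*Proof.* Let $N(z)=\frac14\sum D_{uv}(y_u-y_v)(z_u-z_v)$. This function is linear in $z$, and $N(z)\le D(z)$. A pair separated by $x$ contributes $D_{uv}(x_uy_u+x_vy_v)/2$ to $N(x)$, and other pairs contribute zero. Hence $N(x)=D(x)-\mathrm{loss}(y,x)$.

For $\lambda>0$, the minimum of $w(z)-\lambda N(z)$ is negative exactly when some $z$ has $N(z)>0$ and $w(z)/N(z)<\lambda$. Binary search with minimum cut computations therefore minimizes $w(z)/N(z)$ subject to $N(z)>0$. The minimizer satisfies $\Phi(z)\le w(z)/N(z)\le w(x)/N(x)$. ∎

For $y=\sigma$, the expected loss is at most $(1-\beta)D(x)$, so $\mathbb E[1/\Phi(z)]\ge\beta/\Phi(x)$. If the labels err with probability at most $\delta<1/20$, Markov's inequality gives ratio $1/(1-20\delta)$, which tends to $1$ as $\delta\to0$. The rest of the paper concerns weak labels.

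## 6 Decoders from metrics

This section proves our main structural result. It says that every distance too short to support decoding can be embedded with small distortion.

**Theorem 6.1 (Decode or embed).** Given a rational metric $d$ of negative type, one can construct in polynomial time a decoder and error forms $(\ell_u)_{u\in V}$ for which some $f:V\to\ell_2$ satisfies
$$\min\{d(u,v),\ \ell_u(d)+\ell_v(d)\}\ \le\ \|f(u)-f(v)\|\ \le\ O(\alpha)\,d(u,v)\qquad\text{for all }u,v.$$

By symmetry and rescaling, it suffices to find an $O(\alpha)$-Lipschitz map with
$$\|f(u)-f(v)\|\gtrsim\min\{d(u,v),\ell_u(d)\}\qquad\text{for all ordered pairs }(u,v).\tag{1}$$
Sections 6.2 and 6.3 give one construction for each of the two terms in $\alpha$.

### 6.1 Gluing and local embeddings

The two lemmas here follow the measured descent and gluing techniques of [KLMN05, Lee05].

**Lemma 6.2 (Gluing).** Fix constants $0<a\le b$, and let $\rho:V\to(0,\infty)$ be $1$-Lipschitz. For every scale $\tau$, let $g_\tau$ be an $L$-Lipschitz map from $V_\tau=\{v:\rho(v)>a\tau/4\}$ to Hilbert space, with $\|g_\tau(v)\|\le\tau$.

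Then there is an $O_{a,b}(L+1)$-Lipschitz map $f:V\to\ell_2$ with the following property. If $a\tau\le\rho(u)\le b\tau$, then for every $v$, either $\|f(u)-f(v)\|\ge a\tau/2$, or $v\in V_\tau$ and $\|f(u)-f(v)\|\ge\|g_\tau(u)-g_\tau(v)\|$.

*Proof.* Let $\chi$ be the piecewise linear function that equals $1$ on $[a/2,2b]$ and vanishes outside $(a/4,4b)$. It is $(4/a)$-Lipschitz. Put $f_\tau(v)=\chi(\rho(v)/\tau)\,g_\tau(v)$ on $V_\tau$, and $f_\tau=0$ elsewhere.

Since $\|g_\tau\|\le\tau$, each $f_\tau$ is $(L+4/a)$-Lipschitz. At any vertex, at most $1+\log(16b/a)$ of these maps are nonzero. Thus $f=\rho\oplus\bigoplus_\tau f_\tau$ has the stated Lipschitz constant.

If $|\rho(u)-\rho(v)|\ge a\tau/2$, the first coordinate gives the first alternative. Otherwise $\chi$ equals $1$ at both $\rho(u)/\tau$ and $\rho(v)/\tau$, which gives the second. ∎

**Lemma 6.3 (Local embedding).** Let $d$ have negative type and let $2\le m\le n$. There is an $O(\sqrt{\log m})$-Lipschitz map $h:V\to\ell_2$ with
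$$\|h(u)-h(v)\|\ge\min\{d(u,v),R_m(u)\}\qquad\text{for all }u,v.$$

*Proof.* Take $Z$ from Theorem 3.1 at scale $\tau$, and view $g_\tau(u)=\min\{d(u,Z),\tau\}$ as an element of $L_2$. This map is $1$-Lipschitz and has norm at most $\tau$. If $d(u,v)\ge\tau$, then $\|g_\tau(u)-g_\tau(v)\|^2\gtrsim\tau^2/G(p,\tau)$ for either choice of $p\in\{u,v\}$.

For $t=1,\dots,\lceil\log m\rceil$, let $\rho_t=R_{\min\{2^t,m\}}$. Apply Lemma 6.2 to $\rho_t$, with $a=1/K$ and $b=16K$, to obtain $h_t$. The map $h=\bigoplus_t h_t$ is $O(\sqrt{\log m})$-Lipschitz.

Fix $u\ne v$ and put $s=\min\{d(u,v),R_m(u)\}$. Choose a scale with $s/(4K)<\tau\le s/(2K)$, and define
$$\mathcal T(p)=\{t:\ \tau/K<\rho_t(p)\le4s\}.$$
We claim that some $p\in\{u,v\}$ has $|B(p,K\tau)|<m$ and $\mathcal T(p)\neq\emptyset$.

- Suppose that $R_m(u)\le4d(u,v)$. Then $s\le R_m(u)\le4s$, so $p=u$ works, with $\lceil\log m\rceil\in\mathcal T(u)$.
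- Otherwise $s=d(u,v)$, and both $R_m(u)$ and $R_m(v)$ exceed $3s$. The balls of radius $\tau/K$ around $u$ and $v$ are disjoint. Let $p$ be the center of the smaller one, and let $N$ be its size. Then $2N\le|B(p,2s)|<m$, so the integer $t$ with $N<2^t\le2N$ belongs to $\mathcal T(p)$.

The set $\mathcal T(p)$ also contains every $t$ with $|B(p,\tau/K)|<2^t\le|B(p,K\tau)|$. Hence $G(p,\tau)\le|\mathcal T(p)|+2\le3|\mathcal T(p)|$.

Since $4s\le16K\tau$, Lemma 6.2 gives $\|h_t(u)-h_t(v)\|^2\gtrsim\tau^2/G(p,\tau)$ for each $t\in\mathcal T(p)$. Summing over these $t$ yields $\|h(u)-h(v)\|\gtrsim\tau\gtrsim s$. Rescaling $h$ by a constant completes the proof. ∎

Both constructions below have a size parameter $m$, with $\sqrt{\log m}$ at most a constant times the desired Lipschitz bound. If $n<m$, we take any decoder and $\ell_u\equiv\infty$. Lemma 6.3 with parameter $n$ then gives (1), because $R_n(u)\ge d(u,v)$. We therefore assume $n\ge m$.

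### 6.2 Comparable advantages

Let $m=\lceil4/(\eta\beta^2)\rceil$, and let $A_u$ consist of the $m$ points nearest to $u$. The decoder sets $y_u$ to the majority of the labels in $A_u$. Define the form
$$\ell_u(d')=\frac{4\gamma}{\beta m}\sum_{v\in A_u}d'(u,v).$$

Given the preceding labels, $x_u\sigma_v$ has mean at least $\beta-2\gamma d_x(u,v)$. If $\ell_u(d_x)\le1$, these conditional means sum over $A_u$ to at least $\beta m/2$. The deviations from them are martingale differences of total variance at most $m$. By Chebyshev's inequality, the majority is wrong or tied with probability at most $4/(m\beta^2)\le\eta$. If $\ell_u(d_x)>1$, the error bound is trivial. So $\ell_u$ is an error form.

We have $\ell_u(d)\le(4\gamma/\beta)R_m(u)$. Hence $f=(\gamma/\beta)h$, with $h$ from Lemma 6.3, satisfies (1). Its Lipschitz constant is $O\big(\frac\gamma\beta\sqrt{\log(2/\beta)}\big)$.

### 6.3 Arbitrary advantages

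We now obtain Lipschitz constant $O(\beta^{-1/2})$ without using $\gamma$. By decreasing $\beta$ if necessary, we may assume $\beta\le2^{-12}$. Let $J$ be the largest integer with $8^J\le\beta^{-1/4}$, and set
$$r_j=8^j\beta,\qquad m_j=2^{j+12}\ \ (0\le j<J),\qquad m_J=\left\lceil\frac{16}{\eta\beta^2}\right\rceil,\qquad m=\prod_{j=0}^Jm_j.$$
Then $\log m=O(\log^2(1/\beta))$ and $\beta^{3/4}/8<r_J\le\beta^{3/4}\le2^{-9}$. Moreover,
$$\sum_{j=0}^J\frac{\log m_j}{\sqrt{r_j}}\le\frac1{\sqrt\beta}\Big(\sum_{j\ge0}(j+12)8^{-j/2}+O\big(\beta^{1/8}\log\tfrac1\beta\big)\Big)=O(\beta^{-1/2}).\tag{2}$$

**Algorithm 1: Blocks at scale $\tau$.**

1. Each singleton $\{v\}$ is a block of level $0$ with center $v$.
2. For $j=0,\dots,J$, repeat the following for as long as possible. Find a vertex $c$ and $m_j$ unused blocks of level $j$ whose centers lie in $B(c,r_j\tau)$. Mark them as used, and make them the children of a new block of level $j+1$, which is their union and has center $c$.

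Call a block *complete* if it has level $J+1$. Call it *leftover* if it is unused and has level at most $J$. Three properties are immediate.

- **(P1)** The complete and leftover blocks partition $V$.
- **(P2)** A block of level $j$ has $m_0\cdots m_{j-1}$ vertices, all within distance $\sum_{i<j}r_i\tau\le r_j\tau/7$ of its center.
- **(P3)** Fewer than $m_j$ leftover blocks of level $j$ have their centers in any one ball of radius $r_j\tau$.

#### 6.3.1 Complete blocks can be decoded

Each block $I$ casts a vote $Y_I\in\{\pm1\}$. Let $\mathrm{clip}$ denote truncation to $[-1,1]$.

- A singleton votes its label.
- A block of level $1,\dots,J$ uses fresh randomness to vote a sign with mean $\mathrm{clip}(16\overline Y)$, where $\overline Y$ is the average vote of its children.
- A complete block votes the majority of its children, with ties broken towards $+1$.

**Lemma 6.4 (Amplification).** Let $k\ge64$ and $0\le b\le1/64$. Let $Y_1,\dots,Y_k$ be independent signs with $\mathbb EY_i\ge b-\lambda_i$, where $\lambda_i\ge0$. Then
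$$\mathbb E\,\mathrm{clip}\Big(\frac{16}k\sum_iY_i\Big)\ge16\Big(1-\frac{2^{10}}k\Big)b-\frac{16}k\sum_i\lambda_i.$$

*Proof.* The left side is a multilinear function $H$ of the $k$ means, and $H(0)=0$ by symmetry. With $S=\sum_{i'\ne i}Y_{i'}$,
$$\partial_iH=\tfrac12\,\mathbb E\Big[\mathrm{clip}\big(\tfrac{16}k(S+1)\big)-\mathrm{clip}\big(\tfrac{16}k(S-1)\big)\Big]\in[0,16/k].$$

Suppose that all means equal some $t\in[0,b]$. Then $|\mathbb ES|\le k/64$ and $\mathrm{Var}\,S\le k$. With probability at least $1-2^{10}/k$, we have $|S-\mathbb ES|\le k/32$. In that event $|S|+1\le k/16$, so no truncation occurs. Integrating along the diagonal gives $H(b,\dots,b)\ge16(1-2^{10}/k)b$.

Finally, changing the $i$-th mean from $b$ to $\mathbb EY_i$ lowers $H$ by at most $16\lambda_i/k$. ∎

**Lemma 6.5 (Error of a complete block).** For each complete block $I$ at scale $\tau$, with center $c$, one can compute a form $\ell_I$ with $\ell_I(d)\le16\tau$ such that
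$$\Pr[Y_I\ne x_c]\le\eta+\ell_I(d_x)$$
for every $x$ and all admissible labels.

*Proof.* Let $b_0=\beta$ and $b_{j+1}=16(1-2^{-j-2})b_j$. For $j\le J$ we have
$$16^j\beta/2\le b_j\le16^j\beta\le\beta^{2/3}<1/64.$$
We attach a form $\lambda_I$ to every block. It is zero for singletons. If $I$ has center $c$ and children $I_1,\dots,I_k$ with centers $c_1,\dots,c_k$, let
$$\lambda_I(d')=\frac{16}k\sum_{i=1}^k\big(\lambda_{I_i}(d')+2d'(c,c_i)\big).$$
For a block of level $j$, this gives $\lambda_I(d)\le\sum_{i<j}16^{j-i}\cdot2r_i\tau\le4\cdot16^j\beta\tau$.

Suppose first that the labels are independent, with advantages at least $\beta$. Siblings are disjoint, so their votes are independent. Also, $x_cY_{I_i}\ge x_{c_i}Y_{I_i}-2d_x(c,c_i)$. Induction with Lemma 6.4 shows that every block of level $j\le J$ satisfies
$$\mathbb E[x_cY_I]\ge b_j-\lambda_I(d_x).$$

For a complete block, put $\ell_I=\lambda_I/(8b_J)$, so that $\ell_I(d)\le16\tau$. If $\ell_I(d_x)\le1$, the average of $x_cY_{I_i}$ over its children has mean at least
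$$b_J-\lambda_I(d_x)/16\ge b_J/2\ge\beta/4$$
and variance at most $1/m_J$. Chebyshev's inequality bounds the error probability by $\eta$. This proves the lemma for independent labels.

Now let $\sigma$ be admissible. Generate its labels in order, by comparing independent uniform variables with the conditional probabilities of being correct. Comparing the same variables with $(1+\beta)/2$ gives independent labels $\sigma^0$ of advantage $\beta$, such that $\sigma_v$ is correct whenever $\sigma^0_v$ is.

Put $\sigma'_v=\sigma^0_v$ if $x_v=x_c$, and $\sigma'_v=x_v$ otherwise. The labels $\sigma'$ are independent with advantages at least $\beta$, and $x_c\sigma_v\ge x_c\sigma'_v$ for all $v$. The probability of voting $+1$ is nondecreasing in every label. So the error probability under $\sigma$ is at most that under $\sigma'$. ∎

Define
$$\rho(u)=\min\{\tau+d(u,c):\ c\text{ is the center of a complete block at scale }\tau\}.$$
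Only polynomially many scales matter. No blocks merge if $\tau$ is at most the smallest distance. At the first scale $\tau_1$ with $\beta\tau_1\ge\mathrm{diam}(V)$, a complete block exists because $n\ge m$. Hence $\rho<2\tau_1$, and larger scales are irrelevant. The function $\rho$ is positive and $1$-Lipschitz.

**The decoder.** Set $y_u=Y_I$ for a block $I$, with center $c$, that attains $\rho(u)$. By Lemma 6.5, $\ell_u(d')=\ell_I(d')+d'(u,c)$ is an error form, and
$$\ell_u(d)\le16\rho(u).\tag{3}$$

#### 6.3.2 Leftover blocks can be embedded

By (P2), a vertex of a complete block at scale $\tau$ has $\rho<2\tau$. So every vertex of $V_\tau=\{v:\rho(v)>2\tau\}$ lies in a leftover block at that scale.

The next proof averages over the random partition of Călinescu, Karloff and Rabani [CKR04], in the manner of Lee and Naor [LN05].

**Lemma 6.6 (One scale).** There is an $O(\beta^{-1/2})$-Lipschitz map $g_\tau:V_\tau\to\ell_2$ of norm at most $\tau$ such that
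$$\|g_\tau(u)-g_\tau(v)\|\ge\tfrac12\min\{d(u,v),\tau\}\qquad\text{whenever }d(u,v)\ge16r_J\tau.$$

*Proof.* The Gaussian kernel is positive semidefinite and $d$ is a squared Euclidean distance. So there are vectors with $\langle\psi(u),\psi(v)\rangle=\tau^2e^{-d(u,v)/\tau}$. They have norm $\tau$ and satisfy
$$\tau\min\{d(u,v),\tau\}\le\|\psi(u)-\psi(v)\|^2\le2\tau\,d(u,v).\tag{4}$$

For each $j\le J$, draw $X_j$ uniformly from $[r_j\tau/4,r_j\tau/2]$. Independently, order the leftover blocks by *decreasing* level, and uniformly at random within each level. A block of level $j$ *captures* every vertex within distance $X_j$ of its center. By (P2), each $v\in V_\tau$ is captured by its own block. Let $\pi(v)$ be the center of the first block that captures $v$, and define
$$g_\tau(v)=\mathbb E\,\psi(\pi(v)).$$
This vector has norm at most $\tau$.

*Lower bound.* Since $d(v,\pi(v))\le r_J\tau/2$, (4) gives $\|g_\tau(v)-\psi(v)\|\le\tau\sqrt{r_J}$. Let $d(u,v)\ge16r_J\tau$ and $s=\min\{d(u,v),\tau\}$. Then $s\ge16r_J\tau$, so
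$$\|g_\tau(u)-g_\tau(v)\|\ge\sqrt{\tau s}-2\tau\sqrt{r_J}\ge\tfrac12\sqrt{\tau s}\ge s/2.$$

*Lipschitz bound.* Put $t=d(u,v)/\tau$. Let $E_j$ be the event that the first block capturing $u$ or $v$ has level $j$ and captures only one of them. These events are disjoint, and $\pi(u)=\pi(v)$ if none of them occurs.

By (P3), fewer than $2m_j$ blocks of level $j$ can capture $u$ or $v$. Sort them by the distance of their centers from $\{u,v\}$. For the $i$-th block to cause $E_j$, the radius $X_j$ must lie between its distances to $u$ and to $v$. This has probability at most $4t/r_j$. The block must also precede the $i-1$ closer blocks, which independently has probability $1/i$. Thus
$$\Pr[E_j]=O(t\log m_j/r_j).$$

On $E_j$, both vertices are assigned to blocks of level at most $j$, so $d(\pi(u),\pi(v))\le(r_j+t)\tau$. By (4),
$$\|g_\tau(u)-g_\tau(v)\|\le\sqrt2\,\tau\Big(\sum_j\Pr[E_j]\sqrt{r_j}+p\sqrt t\Big),\qquad\text{where }p=\sum_j\Pr[E_j].$$
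The first sum is $O(t/\sqrt\beta)$ by (2). Since $r_j\ge\beta$, (2) also gives $p=O(t/\beta)$. As $p\le1$, we get $p\sqrt t\le\sqrt{pt}=O(t/\sqrt\beta)$. The right side is therefore $O(d(u,v)/\sqrt\beta)$. ∎

*Completion of the proof of Theorem 6.1.* Apply Lemma 6.2 to $\rho$ and the maps $g_\tau$, with $a=8$ and $b=16$, to obtain $f_1$. Take $h$ from Lemma 6.3, and let $f=f_1\oplus8^Jh$. Its Lipschitz constant is
$$O(\beta^{-1/2})+O\big(\beta^{-1/4}\log(1/\beta)\big)=O(\beta^{-1/2}).$$

To verify (1), fix $u,v$ and choose the scale with $8\tau\le\rho(u)<16\tau$. If $d(u,v)\ge16r_J\tau$, then $\|f_1(u)-f_1(v)\|\ge\frac12\min\{d(u,v),\tau\}$, and (3) gives (1).

Suppose that $d(u,v)<16r_J\tau$. The ball $B(u,\beta\tau)$ is contained in $V_\tau$, so each of its points lies in a leftover block. If that block has level $j$, its center is within $r_j\tau$ of $u$. This is immediate for $j=0$, and follows from (P2) for $j\ge1$. By (P2) and (P3),
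$$|B(u,\beta\tau)|\le\sum_{j=0}^J(m_j-1)\,m_0\cdots m_{j-1}=m-1.$$
Hence $R_m(u)>\beta\tau$, and
$$8^J\|h(u)-h(v)\|\ge\min\{d(u,v),r_J\tau\}\ge d(u,v)/16.$$
This proves (1). ∎

## 7 Sparsest Cut with optimal ratio

We now remove the need for $d$ to resemble the target. We use the ellipsoid method in the "round or cut" style of [CFLP00].

**Theorem 7.1 (A sparse cut or a list of decoders).** Let rational $w,D,\beta,\gamma$ and $W,T>0$ be given. A polynomial-time algorithm that does not read the labels outputs one of the following.

- **(a)** A cut of sparsity $O(\alpha)\,W/T$.
- **(b)** A list of decoders such that, for every $x$ with $w(x)\le W$, some decoder on the list satisfies $\mathbb E\,\mathrm{loss}(y,x)\le2\eta D(x)+T$ for all labels admissible for $x$.

*Proof.* Let $\zeta=\min\{1/2,\ W/(1+2\sum w_{uv})\}$. Let $P$ be the set of negative type metrics $d$ with $w(d)\le2W$ and all distances in $[\zeta,2]$. This convex set has a polynomial-time separation oracle.

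Let $Q=[1,1+1/n]^{\binom V2}$. Every $q\in Q$ is a metric. It has negative type, because $\sum_u c_u=0$ implies
$$\sum_{u\ne v}c_uc_vq(u,v)\le-\|c\|_2^2+\|c\|_1^2/n\le0.$$
So, whenever $w(x)\le W$, the set $P$ contains the box $d_x+\zeta Q$. This box has volume $(\zeta/n)^{\binom n2}$.

Run the ellipsoid method [GLS88], starting from a ball that contains $P$. At a center outside $P$, return a violated constraint of $P$. At a center $d\in P$, construct the decoder of Theorem 6.1. For each pair, let $L_{uv}$ be whichever of the forms $d'\mapsto2d'(u,v)$ and $\ell_u+\ell_v$ is smaller at $d$. Put $L=\sum D_{uv}L_{uv}$.

For any $x$, the expected contribution of a pair to the loss is at most $D_{uv}\,d_x(u,v)\min\{2,\ 2\eta+\ell_u(d_x)+\ell_v(d_x)\}$. Hence
$$\mathbb E\,\mathrm{loss}(y,x)\le2\eta D(x)+L(d_x)\qquad\text{for every }x.\tag{5}$$

If $L(d)\ge T$, Theorem 6.1 and Fact 3.2, applied to the numbers $L_{uv}(d)/2$, give outcome (a). Otherwise, add the decoder to the list and return the inequality $L(\cdot)\ge T$, which $d$ violates. If $L$ is identically zero, (5) gives outcome (b) at once.

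Unless we stop earlier, polynomially many steps make the ellipsoid smaller in volume than the boxes above. Fix $x$ with $w(x)\le W$. Some point $d_x+\zeta q$ of its box must violate a returned inequality. Since the box lies in $P$, that inequality belongs to a listed decoder. Its form has nonnegative coefficients, so $L(d_x)\le L(d_x+\zeta q)<T$. Now (5) gives (b). ∎

*Proof of Theorem 1.1.* Let $\eta=1/200$. Run Theorem 7.1 for all pairs of scales $W\in[1,2\sum w_{uv}]$ and $T\in[2^{-8},\sum D_{uv}]$. Apply every listed decoder to $\sigma$, and pass its output to Lemma 5.1. Return the sparsest among all cuts obtained and all cuts defined by single connected components of the capacity graph.

If $w(x)=0$, one of the components has sparsity zero. Otherwise, some pair of scales satisfies $w(x)\le W\le2w(x)$ and $D(x)/200\le T\le D(x)/100$. For that pair, outcome (a) has sparsity $O(\alpha)\Phi(x)$.

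In outcome (b), some decoder has expected loss at most $D(x)/50$. With probability at least $0.96$, its loss is at most $D(x)/2$. Lemma 5.1 then returns a cut of sparsity at most $2\Phi(x)$. ∎

## 8 Clustering and Min-UnCut

Theorem 7.1 does not read the labels. We can therefore remove cuts from outcome (a) many times without creating any dependence on $\sigma$.

### 8.1 Clustering

*Proof of Theorem 1.3.* If $W^*=0$, the connected components are a solution. Otherwise, by trying all scales and keeping the cheapest valid output, we may assume that we know $W\in[W^*,2W^*]$.

Let $x^i$ be the $\pm1$ indicator of $C_i$. Recording whether each label equals $i$ gives $(1-2\delta,1)$-admissible labels for $x^i$. For $k=2$ in (IM), these labels are $(\beta,\gamma)$-admissible. Put
$$\theta=\frac{\xi}{4k},\qquad\eta=T=\frac{\xi\theta^2}{30k}.$$

*Splitting without labels.* Start with the single piece $V$, and call a piece *heavy* if its measure exceeds $s+\xi$. While there is a heavy piece that is not frozen, apply Theorem 7.1 to the graph it induces, with demands $\mu_u\mu_v$. In outcome (a), split the piece. In outcome (b), freeze it.

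Each pair is separated at most once, and the total demand is at most $1$. So all splits together cost $O(\alpha)W/T$. At most $1/\xi$ pieces are frozen.

*Decoding a frozen piece $U$.* Restrict all cuts to $U$, and call $i$ *large* if $\mu(C_i\cap U)\ge\theta$. For large $i$, both sides of $x^i$ have measure at least $\theta$, so $\mathrm{loss}(y,x^i)\ge\theta\,\mu\{y\ne x^i\}$.

Some listed decoder has expected loss at most $3\eta$. Its output therefore satisfies $\mu\{y\ne x^i\}\le\theta$, except with probability $3\eta/\theta^2$. By a union bound, this holds for all frozen pieces and all large $i$ with probability at least $0.9$.

For each $i$ and each listed decoder, compute a cut $z$ of $U$ that minimizes
$$w(z)+(W/\theta)\,\mu\{z\ne y\}.$$
For a successful decoder, the objective at $x^i$ is at most $2W$. Thus $w(z)\le2W$ and $\mu\{z\ne x^i\}\le3\theta$.

The common refinement of these cuts, over all large $i$, costs at most $2kW$. A part on the positive side of one of them has measure at most $s+3\theta$. The remaining part has measure at most $3k\theta\le\xi$. So no part is heavy.

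The algorithm tries all sets of at most $k$ computed cuts and keeps the cheapest refinement with no heavy part. The total cost is at most $O(\alpha)W/T+2kW/\xi$. ∎

### 8.2 Min-UnCut

We combine recursive removal of sparse pieces, as in [ACMM05, Tre12], with a compression step in the style of [RSV04].

Given an assignment $z$, let $\mu_u$ be the weight of the constraints at $u$ that $z$ violates. Thus $\mu(V)=2\,\mathrm{viol}(z)$. For $U\subseteq V$, define a Sparsest Cut instance $H(U,\mu)$ on $U\times\{\pm1\}$ as follows.

- Each constraint inside $U$ gives the two edges $\{(u,a),(v,as_{uv})\}$, $a=\pm1$, each with the weight of the constraint.
- The pair $\{(u,1),(u,-1)\}$ has demand $\mu_u$.

The *lift* $\hat x(u,a)=ax_u$ of an assignment $x$ cuts capacity at most $2\,\mathrm{viol}(x)$ and separates all of the demand.

**Peeling.** Let $\hat z$ be a cut of $H(U,\mu)$ that separates positive demand, and let $A=\{u:\hat z(u,1)\ne\hat z(u,-1)\}$. To *peel* $\hat z$, assign $z'_u=\hat z(u,1)$ for $u\in A$ and delete $A$ from $U$.

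Every violated constraint inside $A$, and every constraint between $A$ and $U\setminus A$, has an edge that $\hat z$ cuts. Their total weight is therefore at most $\Phi(\hat z)\mu(A)$. Suppose that we start from $U=V$ and peel only cuts of sparsity at most $\varphi$. However $z'$ is completed, its violated weight among constraints not contained in the final $U$ is at most
$$\varphi\,\mu(V)=2\varphi\,\mathrm{viol}(z).\tag{6}$$

**Lemma 8.1 (One round).** Let an assignment $z$, a positive number $W\ge\mathrm{viol}(x)$, and $(\beta,\gamma)$-admissible labels for $\hat x$ be given. One can compute in polynomial time an assignment $z'$ with
$$\mathbb E\,\mathrm{viol}(z')\le O(\alpha)W+\mathrm{viol}(z)/4.$$

*Proof.* We may assume that $\nu=\mathrm{viol}(z)$ is positive. Take $\eta=1/64$. Starting from $U=V$, apply Theorem 7.1 to $H(U,\mu)$ with parameters $2W$ and $T=\nu/16$. Peel and repeat for as long as outcome (a) occurs and $U\neq\emptyset$. By (6), this costs $O(\alpha)W$.

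Suppose that outcome (b) occurs. For each listed decoder, let $y_u$ be its output at $(u,1)$. One of the decoders satisfies
$$\mathbb E\,\mu\{u\in U:y_u\ne x_u\}\le2\eta\cdot2\nu+T=\nu/8.$$

Split the constraints inside $U$ into the set $F$ violated by $z$ and the set $S$ satisfied by $z$. Choose $z'$ on $U$ to minimize
$$\Psi(z')=\mathrm{viol}_S(z')+\mu\{z'\ne y\}.$$
In the variables $z_uz'_u$, all constraints of $S$ are equalities, so this is a minimum cut problem.

If $z'$ violates a constraint of $F$, then either $x$ violates it too, or $z'$ and $x$ differ at one of its endpoints. Therefore
$$\begin{aligned}\mathrm{viol}_{S\cup F}(z')&\le\Psi(z')+\mathrm{viol}_F(x)+\mu\{y\ne x\}\\&\le\Psi(x)+\mathrm{viol}_F(x)+\mu\{y\ne x\}\ \le\ W+2\mu\{y\ne x\}.\end{aligned}$$
The best $z'$ over the list thus has expected cost at most $W+\nu/4$ inside $U$. ∎

Repeating this round requires fresh labels. Early rounds can use very weak ones, because later rounds shrink their cost.

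*Proof of Theorem 1.2.* Satisfiable instances can be solved exactly. Otherwise, by trying all scales, we may assume $1\le\mathrm{viol}(x)\le W\le2\,\mathrm{viol}(x)$. Let $N$ be the least positive integer for which $4^N$ exceeds the total weight. Put $p_j=2^{-j-2}$ for $j\in[N]$.

Independently for each vertex $v$, generate signs $t_{v,j,a}$, for $j\in[N]$ and $a=\pm1$, as follows. Select at most one index, choosing $(j,a)$ with probability $p_j$. Set the selected sign to $\sigma_v$, draw all other signs uniformly, and forget which index was selected.

Relative to the uniform distribution, these signs have density $1+\beta_vx_v\sum_{j,a}p_jt_{v,j,a}$. Since $\sum_{j,a}p_j\le1/2$,
$$\mathbb E[x_vt_{v,j,a}\mid\text{any set of other signs}]=\frac{\beta_vp_j}{1+\vartheta}\qquad\text{for some }|\vartheta|\le\tfrac12.$$

Start from any assignment, and run rounds $j=N,N-1,\dots,1$ of Lemma 8.1. In round $j$, give $(v,a)$ the label $a\,t_{v,j,a}$. Conditioned on all previous rounds, these labels are $(\frac23p_j\beta,\,2p_j\gamma)$-admissible for $\hat x$. Moreover, $\alpha(\frac23p_j\beta,2p_j\gamma)=O(2^{j/2})\,\alpha(\beta,\gamma)$. The expected final cost is thus at most
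$$1+\sum_{j=1}^N4^{-(j-1)}\,O(2^{j/2}\alpha)\,W=O(\alpha)\,W.$$
Markov's inequality completes the proof. ∎

## 9 Lower bounds

We use the following consequence of [KKMO07, MOO10]. Under the Unique Games Conjecture, for every fixed $q\in(0,1/4)$, it is NP-hard to distinguish Min-UnCut instances of total weight $1$ with optimum at most $q$ from those with optimum at least $\sqrt q/2$.

**Lemma 9.1 (Hiding the target).** Let $q=\beta/(\beta+\gamma)$ and fix $x^0\in\{\pm1\}^V$. Obtain $x$ by flipping each coordinate of $x^0$ independently with probability $q$. Give flipped vertices advantage $\gamma$ and all others advantage $\beta$. Then, conditioned on $x$, the labels follow (IM). Without this conditioning, they are uniform on $\{\pm1\}^V$.

*Proof.* The coordinates are independent, and $\mathbb E[x^0_v\sigma_v]=(1-q)\beta-q\gamma=0$. ∎

An algorithm fed uniformly random labels must therefore compete with a slight perturbation of any solution we choose.

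*Proof of Theorem 1.4.* Let $q=\beta/(\beta+\gamma)\le\beta/\gamma$, and suppose that an algorithm has ratio $A$. Necessarily $A\ge1$, so by taking $c$ small we may assume $q\le1/40$.

Consider a Min-UnCut instance of total weight $1$ that has an assignment $x^0$ with $\mathrm{viol}(x^0)\le q$. We show how to find, without labels and with constant probability, an assignment of cost $O(Aq)$. The hardness result then forces $A=\Omega(q^{-1/2})=\Omega(\sqrt{\gamma/\beta})$.

*Given an algorithm for Min-UnCut.* Run it on uniform labels. The target $x$ of Lemma 9.1 has $\mathbb E\,\mathrm{viol}(x)\le3q$. So, with probability at least $0.8$, the output costs at most $30Aq$.

*Given an algorithm for Sparsest Cut.* Let $z$ be a current assignment of cost $\nu>0$, and define $\mu$ as in Section 8.2. Start from $U=V$. While $\mu(U)\ge\nu/2$, run the algorithm on $H(U,\mu)$ with fresh uniform labels.

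To analyze one run, apply Lemma 9.1 to the lift of $x^0$. The total capacity is at most $2$, so the perturbed target cuts expected capacity at most $2q+4q=6q$. It fails to separate expected demand at most $2q\mu(U)$. With probability at least $0.9-4q\ge0.8$, it therefore cuts capacity at most $60q$ and separates demand at least $\mu(U)/2\ge\nu/4$.

Thus one run returns a cut of sparsity at most $240Aq/\nu$ with probability at least $0.7$. Repeat it polynomially many times, so that the failure probability is exponentially small, and peel the sparsest cut found.

Once $\mu(U)<\nu/2$, keep $z$ on $U$, where it violates weight at most $\mu(U)/2\le\nu/4$. By (6), the new assignment costs at most $480Aq+\nu/4$. After $O(\log(1/q))$ such rounds, the cost is $O(Aq)$. ∎

Uniform noise can also be simulated, at a cost in running time. This gives the barrier mentioned in Section 1.1. It also extends to general demands the trade-off that Manurangsi and Trevisan [MT18] proved for uniform demands.

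**Corollary 9.2.** For every $r\ge1$, Sparsest Cut with general demands and no labels has a randomized $O(r)$-approximation that runs in time $2^{O(n/2^{r^2})}$ times a polynomial.

*Proof.* Take $\beta=\gamma=\Theta(2^{-r^2/2})$ and an optimal target. The label distribution has relative entropy at most $\beta^2n$ with respect to the uniform distribution. Let $p$ be the probability that the algorithm of Theorem 1.1 succeeds on uniform labels. The data processing inequality gives $0.9\ln(1/p)\le\beta^2n+\ln2$. So it suffices to run the algorithm on $2^{O(1+\beta^2n)}$ uniform labelings and keep the best cut. ∎

The same argument with $\beta=n^{-1/2}$ turns any polynomial-time ratio $F(\beta)$ for uniform noise into a label-free ratio $F(n^{-1/2})$. Whether $\sqrt{\log(1/\beta)}$ is the right order for uniform noise of constant advantage remains open.
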